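\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Dom}{\mathop{\mathrm{Dom}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\ess}{\sigma_\mathrm{ess}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rot}{\mathcal{R}}
\newcommand{\curv}{\mathcal{K}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Assumption}{Assumption}

\begin{document}

\title{\Large\textbf{The spectrum of curved tubes\\
by separation of variables along parallel curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Chenaud, Duclos, Freitas and
Krej\v{c}i\v{r}\'{\i}k on the Dirichlet Laplacian in untwisted tubes of
arbitrary dimension and cross-section: curvature that vanishes at infinity
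leaves the essential spectrum unchanged, and non-zero curvature creates
spectrum below the first transverse eigenvalue.
We measure length along the curves parallel to the reference curve.
With this longitudinal coordinate, functions with separated variables
provide both the Weyl sequences and the trial function,
through a single application of the chain rule.
\medskip
\begin{itemize}
\item[\textbf{MSC2020:}] 81Q10; 35P15; 58J50.
\item[\textbf{Keywords:}] Quantum waveguides; Bound states;
Essential spectrum; Parallel curves.
\end{itemize}
\end{abstract}

\section{Introduction}

Bending an infinite tube is enough to trap a quantum particle inside it.
This is one of the best known effects of geometry on the spectrum of an
unbounded region, and the aim of this paper is to derive it,
together with the location of the essential spectrum,
from one elementary formula.

Let $\Gamma:\Real\to\Real^d$, $d\geq2$, be a unit-speed $C^2$ curve
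with curvature $\kappa:=|\ddot\Gamma|$, and let $N_2,\dots,N_d$ be
orthonormal normal fields that do not rotate about the tangent
(Assumption~\ref{Ass.frame}), such as those of the Tang frame.
For a non-empty bounded open connected set $\omega\subset\Real^{d-1}$,
with no condition on its boundary, consider the tube
\begin{equation}\label{tube}
  \Omega:=\mathcal{L}(\Real\times\omega)\,,
  \qquad
  \mathcal{L}(s,u):=\Gamma(s)+u_2N_2(s)+\dots+u_dN_d(s)\,.
\end{equation}
We suppose that $\mathcal{L}$ is injective and that
$\|\kappa\|_\infty\sup_{u\in\omega}|u|<1$ (Assumption~\ref{Ass.tube}).
Denote by $H:=-\Delta_D^\Omega$ the Dirichlet Laplacian in $L^2(\Omega)$
and by $\mu_1$ the lowest Dirichlet eigenvalue of~$\omega$.
The following is the main result of~\cite{CDFK}.

\begin{Theorem}\label{thm}
Under Assumptions~\ref{Ass.frame} and~\ref{Ass.tube}:
\begin{itemize}
\item[\emph{(i)}]
if $\kappa(s)\to0$ as $|s|\to\infty$, then $\ess(H)=[\mu_1,\infty)$;
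\item[\emph{(ii)}]
if $\kappa$ does not vanish identically, then $\inf\sigma(H)<\mu_1$.
\end{itemize}
When both hypotheses hold, $\inf\sigma(H)$ is therefore an isolated
eigenvalue of finite multiplicity, lying below the essential spectrum.
\end{Theorem}

Bound states were discovered in thin planar strips by Exner and
\v{S}eba~\cite{ES}. The variational approach is due to Goldstone and
Jaffe~\cite{GJ} and was developed by Duclos and Exner~\cite{DE} and by
Renger and Bulla~\cite{RB}.
Part~(i), with no hypothesis on derivatives of the curvature,
was obtained for $d=2$ by Krej\v{c}i\v{r}\'{\i}k and K\v{r}\'{\i}\v{z}
\cite{KK}, and the general theorem by Chenaud, Duclos, Freitas and
Krej\v{c}i\v{r}\'{\i}k~\cite{CDFK}.

The proofs known to us start from products $F(s)J(u)$,
where $J$ is the ground state of~$\omega$, and have to overcome two obstacles.
First, the Laplacian of such a product contains a derivative of the curvature,
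so the classical Weyl criterion cannot be applied to it.
The remedy in \cite{KK,CDFK} is a criterion from~\cite{DDI} formulated in
the dual of the form domain.
The later proofs of~(i) in \cite[Sec.~4]{K08} and~\cite{KL}
also work in that dual space, and add Neumann bracketing or a Persson-type
theorem for the lower bound.
Second, the Rayleigh quotient of such a product always exceeds~$\mu_1$.
For~(ii) one therefore takes a sequence of cut-offs of~$J$,
adds a corrector supported in the bend, and estimates the cross terms;
see \cite[Sec.~3.2]{CDFK} and the recent account in \cite[Thm.~8.6]{K26}.

Our strategy is to replace $s$ by the arc length~$t$ of the parallel
curve $s\mapsto\mathcal{L}(s,u)$, which removes both obstacles at once.
The coordinates $(t,u)$ preserve volume, and they are of class $C^2$
even when $s$ is only~$C^1$.
Hence $F(t)J(u)$ belongs to the domain of~$H$,
and the chain rule gives the action of $H$ on it
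(Lemma~\ref{lemma} in Section~\ref{Sec.pre}).
Far along the tube these products are ordinary approximate eigenfunctions
(Section~\ref{Sec.ess}).
Their energy is given by an exact one-dimensional formula,
from which (ii) can be read off (Section~\ref{Sec.disc}).
No dual space, bracketing or corrector is needed.
We have not found this use of the coordinate~$t$ in the literature.
Two ingredients are taken from earlier work:
the idea of testing with a slowly decaying multiple of~$J$ is that
of~\cite{GJ}, and the cross-sectional estimate~\eqref{lower}
is standard, see \cite[Sec.~4]{K08}.

Greek indices run over $2,\dots,d$ and are summed when repeated.
A dot stands for $d/ds$, and a prime for $\partial/\partial t$ at fixed~$u$.
The symbols $\nabla$ and $\Delta$ refer to the Cartesian variable
$x\in\Omega$, whereas $\nabla_u=(\partial_2,\dots,\partial_d)$ and
$\Delta_u$ refer to $u\in\omega$.
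Norms and inner products without a subscript are those of $L^2(\Omega)$.

\section{Preliminaries}\label{Sec.pre}

\subsection{The reference curve and the Tang frame}

Put $T:=\dot\Gamma$. All that we require of the frame is the following.

\begin{Assumption}\label{Ass.frame}
$\{T,N_2,\dots,N_d\}$ is an orthonormal $C^1$ frame along~$\Gamma$, and
\begin{equation}\label{frame}
  \dot N_\alpha=-k_\alpha T
\end{equation}
for some continuous $k=(k_2,\dots,k_d):\Real\to\Real^{d-1}$.
\end{Assumption}

\noindent
By orthonormality, $\dot T=k_\alpha N_\alpha$, so that $|k|=\kappa$.
These are the relatively parallel frames of Bishop~\cite{Bishop}.

\begin{Remark}
The setting of~\cite{CDFK} is included.
There $\Gamma$ has a $C^1$ Frenet frame $e_1=T,e_2,\dots,e_d$, with
$\dot e_\beta=-\kappa_1\delta_{\beta2}\,T+\curv_{\beta\gamma}e_\gamma$.
The Tang frame is $N_\alpha:=\rot_{\alpha\beta}e_\beta$,
where the rotation matrices $\rot$ solve
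$\dot\rot_{\alpha\gamma}+\rot_{\alpha\beta}\curv_{\beta\gamma}=0$.
Differentiation gives~\eqref{frame} with $k_\alpha=\kappa_1\rot_{\alpha2}$,
and $\kappa=|\kappa_1|$.
\end{Remark}

\subsection{Tubes}

Let $a:=\sup_{u\in\omega}|u|$.

\begin{Assumption}\label{Ass.tube}
$c:=1-a\|\kappa\|_\infty$ is positive,
and $\mathcal{L}$ is injective on $\Real\times\omega$.
\end{Assumption}

\noindent
By~\eqref{frame}, $\partial_\alpha\mathcal{L}=N_\alpha$ and
$\partial_s\mathcal{L}=hT$, where
\begin{equation}\label{h}
  h(s,u):=1-k(s)\cdot u\,,
  \qquad
  c\leq1-a\kappa(s)\leq h(s,u)\leq1+a\kappa(s)\,.
\end{equation}
Thus $\mathcal{L}$ is a $C^1$-diffeomorphism onto the open set~$\Omega$.
We regard $s$ and $u_\alpha$ as functions on~$\Omega$; then
\begin{equation}\label{grad}
  dx=h\,ds\,du\,,\qquad
  \nabla s=T/h\,,\qquad
  \nabla u_\alpha=N_\alpha\,.
\end{equation}

\subsection{The arc length of parallel curves}

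Choose a base point $s_0\in\Real$ and define
$$
  \theta(s):=\int_{s_0}^s k(r)\,dr\in\Real^{d-1}\,,
  \qquad
  t:=\int_{s_0}^s h(r,u)\,dr=s-s_0-\theta(s)\cdot u\,.
$$
(For $d=2$, $\theta$ is the angle through which the tangent has turned.)
Since $\partial t/\partial s=h\geq c$, the map $(s,u)\mapsto(t,u)$ is a
$C^1$-diffeomorphism of $\Real\times\omega$ onto itself.
In the new coordinates $\theta$ depends on both $t$ and~$u$,
it vanishes at $t=0$, and
\begin{equation}\label{t}
  dx=dt\,du\,,\qquad
  |s-s_0|\leq|t|/c\,,\qquad
  \theta'=k/h\,.
\end{equation}
In particular, $\theta'$ is bounded and $\theta=O(|t|)$, uniformly in~$u$.

From~\eqref{grad} we get $\nabla t=T-\theta_\alpha N_\alpha$.
Like $\nabla u_\alpha=N_\alpha$, this is a $C^1$ function of~$s$ alone,
so $t$ and $u_\alpha$ belong to $C^2(\Omega)$.
The divergence of a vector field $V(s)$ is
$\dot V\cdot\nabla s=\dot V\cdot T/h$. Hence, by~\eqref{frame},
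\begin{equation}\label{calculus}
  |\nabla t|^2=1+|\theta|^2\,,\quad\
  \nabla t\cdot\nabla u_\alpha=-\theta_\alpha\,,\quad\
  \Delta t=\theta\cdot\theta'\,,\quad\
  \Delta u_\alpha=-\theta_\alpha'\,.
\end{equation}

\subsection{The Laplacian}

Recall that $H$ acts as $-\Delta$ on
$\Dom H=\{\psi\in W_0^{1,2}(\Omega):\Delta\psi\in L^2(\Omega)\}$.
Fix a real $J\in W_0^{1,2}(\omega)\cap C^\infty(\omega)$ with
$-\Delta_uJ=\mu_1J$ and $\|J\|_{L^2(\omega)}=1$.

\begin{Lemma}\label{lemma}
For any Schwartz function $F$ on~$\Real$, the product $\psi:=F(t)J(u)$
lies in $\Dom H$, has norm $\|\psi\|=\|F\|_{L^2(\Real)}$, and satisfies
\begin{equation}\label{key}
  (H-\mu_1)\psi
  =-\big[(1+|\theta|^2)F''+(\theta\cdot\theta')F'\big]J
  +(2F'\theta+F\theta')\cdot\nabla_uJ\,.
\end{equation}
\end{Lemma}

\begin{proof}
The norm is given by $dx=dt\,du$. Since $|\nabla t|=O(1+|t|)$, we have
$$
  \|F(t)J(u)\|_{W^{1,2}(\Omega)}
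  \leq C\big(\|F\|_{L^2(\Real)}+\|(1+|t|)F'\|_{L^2(\Real)}\big)
  \|J\|_{W^{1,2}(\omega)}\,,
$$
and this bound holds for arbitrary smooth factors.
Approximating $F$ in $C_0^\infty(\Real)$ and $J$ in $C_0^\infty(\omega)$,
we see that $\psi\in W_0^{1,2}(\Omega)$.
Finally, $\psi\in C^2(\Omega)$ and the $\nabla u_\alpha$ are orthonormal,
so the chain rule yields
$$
  \Delta\psi=\big(|\nabla t|^2F''+F'\Delta t\big)J
  +\big(2F'\,\nabla t\cdot\nabla u_\alpha+F\Delta u_\alpha\big)\partial_\alpha J
  +F\Delta_uJ\,.
$$
By~\eqref{calculus} this is~\eqref{key},
whose right-hand side is square integrable.
\end{proof}

\section{Proofs}\label{Sec.proofs}

We use only textbook facts. The first is that, for $\psi\in\Dom H$ with
$\|\psi\|=1$ and $\lambda\in\Real$,
$$
  \dist(\lambda,\sigma(H))\leq\|(H-\lambda)\psi\|
  \qquad\text{and}\qquad
  \inf\sigma(H)\leq(\psi,H\psi)\,.
$$
The second is the classical Weyl criterion \cite[Thm.~7.24]{Weidmann}:
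$\lambda\in\ess(H)$ if and only if $(H-\lambda)\phi_n\to0$ in norm for some
unit vectors $\phi_n\in\Dom H$ tending weakly to zero.
The third is Rellich's theorem \cite[Sec.~5.7]{Evans}:
$W^{1,2}(B)$ embeds compactly into $L^2(B)$ for every ball~$B$.

\subsection{The essential spectrum}\label{Sec.ess}

\begin{proof}[Proof of Theorem~\ref{thm}, part~(i)]
Let $\lambda=\mu_1+p^2$ with $p\in\Real$.
Fix $F\in C_0^\infty(\Real)$ with $\|F\|_{L^2(\Real)}=1$,
and let the base point $s_0$ tend to infinity.
By~\eqref{t} and the decay of~$\kappa$, the function $\theta'$,
and hence also~$\theta$, tends to zero uniformly for $u\in\omega$ and
$t$ in any bounded interval.
So~\eqref{key} gives
$$
  \dist(\lambda,\sigma(H))
  \leq\lim_{s_0\to\infty}\|(H-\lambda)\psi\|
  =\|F''+p^2F\|_{L^2(\Real)}\,.
$$
For $F(t)=n^{-1/2}\chi(t/n)e^{ipt}$, with a normalised
$\chi\in C_0^\infty(\Real)$, the right-hand side is $O(1/n)$.
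Thus $[\mu_1,\infty)\subset\sigma(H)$.
Non-isolated points of the spectrum are essential,
so $[\mu_1,\infty)\subset\ess(H)$.

For the opposite inclusion, let $\phi\in C_0^\infty(\Omega)$.
As the $N_\alpha$ are orthonormal,
$|\nabla\phi|\geq|\nabla_u(\phi\circ\mathcal{L})|$.
Hence, for each fixed~$s$,
$\int_\omega|\nabla\phi|^2du\geq\mu_1\int_\omega|\phi|^2du$.
With~\eqref{h} and~\eqref{grad}, this implies
\begin{equation}\label{lower}
  \|\nabla\phi\|^2
  \geq\mu_1\int_\Omega\frac{1-a\kappa(s)}{1+a\kappa(s)}\,|\phi|^2\,dx
  \geq\mu_1\|\phi\|^2-2a\mu_1\int_\Omega\kappa(s)\,|\phi|^2\,dx\,,
\end{equation}
which extends to $W_0^{1,2}(\Omega)$ by density.
Now let $\lambda\in\ess(H)$ and take $\phi_n$ from Weyl's criterion.
Then $\|\nabla\phi_n\|^2=(\phi_n,H\phi_n)\to\lambda$.
Extended by zero, the $\phi_n$ are thus bounded in $W^{1,2}(\Real^d)$,
and by Rellich's theorem they tend to zero in $L^2$ on each of the bounded
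sets $\{|s|\leq R\}$.
Since $\kappa$ is bounded and vanishes at infinity,
$\int_\Omega\kappa|\phi_n|^2dx\to0$,
and~\eqref{lower} gives $\lambda\geq\mu_1$.
\end{proof}

\subsection{The geometrically induced spectrum}\label{Sec.disc}

\begin{proof}[Proof of Theorem~\ref{thm}, part~(ii)]
Take $s_0=0$, let $F$ be a real Schwartz function,
and write $m:=1+|\theta|^2$.
Multiplying~\eqref{key} by~$\psi$, we find
$$
  \psi\,(H-\mu_1)\psi
  =-\big(mFF''+\tfrac12m'FF'\big)J^2+(F^2\theta)'\cdot J\nabla_uJ\,.
$$
Every term is integrable, and we integrate in~$t$ first.
The last term disappears, and one integration by parts in the term
containing $m'$ leaves
\begin{equation}\label{energy}
  \big(\psi,(H-\mu_1)\psi\big)
  =\frac12\int_\Real M\,\big(F'^{\,2}-FF''\big)\,dt\,,
  \qquad
  M(t):=1+\int_\omega|\theta|^2J^2\,du\,.
\end{equation}

The function $M$ is continuous and $M(0)=1$. It is not constant.
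Indeed, $M\equiv1$ would give $\int_\Omega|\theta(s)|^2J(u)^2\,dx=0$,
hence $\theta\equiv0$ and $k=\dot\theta\equiv0$.
Consequently $1$ and $M$ define linearly independent functionals on
$C_0^\infty(\Real)$, and there is a real $b\in C_0^\infty(\Real)$ such that
$$
  \int_\Real b\,dt=-2
  \qquad\text{and}\qquad
  \int_\Real Mb\,dt=2\,.
$$
Let $v$ solve $v''=b$ with $v'=1$ near $-\infty$;
then $v'=-1$ near $+\infty$.
For every $\eps>0$, $F:=e^{\eps v}$ is therefore a Schwartz function,
and $F'^{\,2}-FF''=-\eps\,b\,e^{2\eps v}$.
As $b$ has compact support, \eqref{energy} becomes
$$
  \big(\psi,(H-\mu_1)\psi\big)
  =-\frac\eps2\int_\Real Mb\,e^{2\eps v}\,dt
  =-\eps+O(\eps^2)\,.
$$
This is negative for small~$\eps$, so $\inf\sigma(H)<\mu_1$.
\end{proof}

\end{document}
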